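\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\bid}[1]{\langle #1\rangle}

\begin{document}

\title{When Equal Treatment Forces Efficiency:\\ A Characterization of the Vickrey Package Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Vickrey--Clarke--Groves package auction without assuming that the allocation maximizes welfare. Suppose a deterministic mechanism is strategy-proof, individually rational and non-wasteful, pays no subsidies, and gives equal utility to bidders with equal valuations. For any numbers of bidders and items, it must select a Vickrey outcome at every profile without ties. Earlier equity-based results for quasilinear bidders assume unit demand or additive values, and the Roberts-type theorem for package auctions with more than two bidders assumes independence of irrelevant alternatives. We need none of these assumptions. The result holds once a bidder can bid on two nested packages. It fails for single-minded bidders, and the exception for ties cannot be removed.
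\end{abstract}

\section{Introduction}

Imagine a public agency that has to sell a collection of licenses. Firms value the licenses in packages, and one license may be worthless without another. The textbook solution is the Vickrey--Clarke--Groves auction, but the agency may have good reasons to look elsewhere. That auction can raise very little revenue, and running it means solving a hard optimization problem exactly.

Suppose, then, that the agency gives up on maximizing welfare. It still wants firms to bid truthfully. It may not favor one firm over an identical rival. And it would find it hard to defend leaving licenses unsold, or with firms that have no use for them, when another firm wants them. How much freedom has the agency gained?

We show that it has gained essentially none. With the usual restrictions on payments, these requirements determine the allocation and the payments at every profile without ties, and the outcome is the Vickrey outcome.

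\subsection{From One Object to Packages}

For a single object, equal treatment is known to lead to the second-price auction (Sakai, 2013). Results of this kind have been extended to identical objects (Ashlagi and Serizawa, 2012) and, for preferences with income effects, to heterogeneous objects (Kazumura, Mishra and Serizawa, 2026). In these papers each bidder wants one object. To the best of our knowledge, it has remained open whether equity can take the place of efficiency when quasilinear bidders demand packages.

The question belongs to a larger one. Strategy-proof mechanisms are well understood when valuations are unrestricted (Roberts, 1979), but not when each bidder cares only about her own package. With three or more bidders, one bidder can change how the others are treated without changing her own outcome. The characterization of Lavi, Mu'alem and Nisan (2003) limits this kind of influence by assumption. Here it is ruled out, away from ties, by the following axioms.

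\emph{Strategy-proofness}: Truthful bidding is a dominant strategy.

\emph{Individual rationality}: A bidder never pays more than her package is worth to her.

\emph{No subsidy}: Payments are nonnegative.

\emph{Equal treatment of equals}: Two bidders with the same valuation obtain the same utility.

\emph{Non-wastefulness}: No bidder could gain from additional items whose loss would hurt nobody.

None of these axioms weighs one bidder's gain against another's loss. In particular, none says when two small bids should together beat one large bid. Theorem~\ref{thm:main} shows that the bids must be added.

\subsection{Plan of the Paper}

Section~\ref{sec:model} gives the model and the axioms. Section~\ref{sec:main} states the characterization and compares it with earlier work. Section~\ref{sec:apps} gives two applications, and Section~\ref{sec:concl} concludes. Proofs are in Appendix~\ref{app:proofs}. Appendix~\ref{app:tight} shows that no hypothesis of the theorem can be dropped.

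\section{Model}\label{sec:model}

A seller offers a set $M$ of $m\ge1$ items to a set $N$ of $n\ge2$ bidders.

\subsection{Bidder Valuations and Nested Bids}

A \textbf{valuation} is a function $v:2^M\to\mathbb{R}_+$ with $v(\emptyset)=0$ and $v(S)\le v(S')$ whenever $S\subseteq S'$. A bidder who receives $S$ and pays $t$ has utility $v(S)-t$.

For $\emptyset\ne A\subseteq T\subseteq M$ and $0\le x\le X$, the \textbf{nested bid} $\bid{A,x;T,X}$ is the valuation
\[
\bid{A,x;T,X}(S)=\begin{cases}
X&\text{if }T\subseteq S,\\
x&\text{if }A\subseteq S\text{ and }T\not\subseteq S,\\
0&\text{otherwise.}
\end{cases}
\]
When $X=x$, the set $T$ plays no role. The bid is then \textbf{single-minded}, and we write it as $\bid{A,x}$.

All bidders draw their valuations from a common domain $\V$. The domain is \textbf{rich} if it contains every nested bid. The set of all valuations is rich. So are the set of superadditive valuations and the set of exclusive-or bids on at most two packages.

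\subsection{Allocations and Mechanisms}

An \textbf{allocation} is a list $(S_i)_{i\in N}$ of pairwise disjoint subsets of $M$. Items may remain unsold. A \textbf{mechanism} assigns to each profile $v\in\V^N$ an allocation $f(v)$ and a vector of payments $t(v)\in\mathbb{R}^N$. We write $u_i(v)=v_i(f_i(v))-t_i(v)$.

A \textbf{family} $E=(v_j)_{j\in J}$ is a list of valuations indexed by a set of bidders $J\subseteq N$. We write $E_{-j}$ for $E$ without bidder $j$. For $S\subseteq M$, let
\[
W_E(S)=\max\Big\{\sum_{j\in J}v_j(S_j)\;:\;(S_j)_{j\in J}\text{ are pairwise disjoint subsets of }S\Big\}.
\]
This is zero for the empty family. An allocation is \textbf{efficient} at $v$ if its total value is $W_v(M)$.

\subsection{Desiderata for Mechanisms}

The first three axioms are the standard constraints on incentives and payments.

\begin{definition}
A mechanism is \textbf{strategy-proof} if, for all $v\in\V^N$, $i\in N$ and $v_i'\in\V$,
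\[
u_i(v)\ge v_i\big(f_i(v_i',v_{-i})\big)-t_i(v_i',v_{-i}).
\]
\end{definition}

\begin{definition}
A mechanism satisfies \textbf{individual rationality} if $u_i(v)\ge0$ for all $v$ and $i$. It satisfies \textbf{no subsidy} if $t_i(v)\ge0$ for all $v$ and $i$.
\end{definition}

The next axiom applies only when two reports coincide exactly. It allows ties to be broken by name, as long as the payments leave the tied bidders equally well off.

\begin{definition}
A mechanism satisfies \textbf{equal treatment of equals} if $v_i=v_j$ implies $u_i(v)=u_j(v)$.
\end{definition}

The last axiom is the only one that concerns the quality of the allocation.

\begin{definition}
An allocation $(S_j)_{j\in N}$ is wasteful at $v$ if there are a bidder $i$ and a set $D\subseteq M$ such that
\[
v_i(S_i\cup D)>v_i(S_i)\qquad\text{and}\qquad v_j(S_j\setminus D)=v_j(S_j)\ \text{ for all }j\ne i.
\]
A mechanism satisfies \textbf{non-wastefulness} if $f(v)$ is not wasteful at $v$, for every $v$.
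\end{definition}

Non-wastefulness is an ordinal condition, and by itself it guarantees no positive fraction of the optimal welfare. For instance, it is satisfied if bidders move in a fixed order and each takes a minimal most valuable subset of the remaining items.

\section{Vickrey Mechanism and Its Characterization}\label{sec:main}

\subsection{Vickrey Prices and Ties}

The \textbf{Vickrey price} of package $S$ for a bidder who faces the family $E$ is
\[
q(S\mid E)=W_E(M)-W_E(M\setminus S).
\]
A \textbf{Vickrey outcome} at $v$ is an efficient allocation $(S_i)_{i\in N}$ together with the payments $q(S_i\mid v_{-i})$. A \textbf{Vickrey mechanism} selects a Vickrey outcome at every profile (Vickrey, 1961; Clarke, 1971; Groves, 1973).

We use two ways of saying that there are no ties.

\begin{definition}
A profile $v$ is \textbf{generic} if any two allocations with the same total value give each bidder the same value.

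A family $E$ is \textbf{regular on} $T\subseteq M$ if, for every subfamily $Q$ of $E$ and every $S\subseteq T$ with $W_Q(S)>0$, some bidder $j$ of $Q$ has $W_{Q_{-j}}(S)<W_Q(S)$.
\end{definition}

The profiles that are not generic lie in finitely many hyperplanes. Moreover, for any profile $v$, the rescaled profile $(\lambda_iv_i)_{i\in N}$ is generic for almost all $\lambda\in(0,\infty)^N$. This is because a failure of genericity is one of finitely many nontrivial linear equations in $\lambda$.

Every subfamily of a generic profile is regular on $M$. To see this, take an allocation that attains $W_Q(S)>0$ and a bidder $j$ who has positive value in it. By genericity, no allocation that gives $j$ nothing has the same total value.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Fix a rich domain $\V$. Every Vickrey mechanism satisfies
\begin{enumerate}
\item strategy-proofness,
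\item individual rationality,
\item no subsidy,
\item equal treatment of equals, and
\item non-wastefulness.
\end{enumerate}
Conversely, a mechanism that satisfies these five axioms selects a Vickrey outcome at every generic profile. Moreover, at any profile $v$ such that $v_{-i}$ is regular on $M$, the package $f_i(v)$ maximizes $v_i(S)-q(S\mid v_{-i})$ over $S\subseteq M$, and $t_i(v)=q(f_i(v)\mid v_{-i})$.
\end{theorem}

The restriction to generic profiles is necessary. Example~\ref{ex:ties} in Appendix~\ref{app:tight} satisfies all five axioms and is inefficient at a profile with ties. The bidders' utilities are pinned down everywhere in two cases.

\begin{corollary}\label{cor:everywhere}
Let a mechanism on a rich domain satisfy the five axioms. Suppose either that $n=2$, or that $\V$ is closed under positive scaling and each $u_i$ is continuous. Then $u_i(v)=W_v(M)-W_{v_{-i}}(M)$ for all $v$ and $i$.
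\end{corollary}

Here is the idea of the proof of Theorem~\ref{thm:main}. Strategy-proofness means that each bidder chooses from a price list set by the other bidders. Suppose bidder $i$ is charged the wrong amount for extending a package $A$ to the whole of $M$. We show, by three changes of report, that some rival $j$ is then charged the wrong amount for the same extension once $i$ bids on $A$ alone. The second error involves one fewer opponent who values $M\setminus A$. When no such opponent is left, non-wastefulness rules out any error. To move the error from $i$ to $j$, we need to know the prices that $j$ faces for subsets of $M\setminus A$. These come from an induction on the number of items, because a high bid on $A$ turns $M\setminus A$ into a smaller auction.

\subsection{Related Literature and the Scope of the Characterization}

The classical characterizations of the Vickrey mechanism assume efficiency and derive the payments (Green and Laffont, 1977; Holmstr\"om, 1979; Chew and Serizawa, 2007). Theorem~\ref{thm:main} derives efficiency as well.

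The closest results are those that replace efficiency with equity. Sakai (2013) treats one object. Ashlagi and Serizawa (2012) treat identical objects and unit demand, using anonymity in welfare. For heterogeneous objects and quasilinear unit demand, Tierney (2019) shows that anonymity does not give uniqueness, and he obtains a characterization by adding continuity. Kazumura, Mishra and Serizawa (2026) characterize minimum Walrasian prices by equal treatment for unit-demand bidders, on a domain that contains all classical preferences with income effects. They also survey work on multi-demand bidders with income effects, which combines equal treatment with constrained efficiency. Basu and Mukherjee (2022) study additive valuations under agent sovereignty.

With unit demand, the counterpart of our non-wastefulness is the requirement that every object be sold. That requirement is too weak for packages, since a second-price auction of the grand bundle meets it. Walrasian prices, which organize the unit-demand results, need not exist in our model.

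A second literature extends Roberts (1979) to auctions. Lavi, Mu'alem and Nisan (2003) show that, under further regularity conditions, truthful package auctions that satisfy independence of irrelevant alternatives are almost affine maximizers. They can dispense with independence when there are two bidders and all items are always allocated. Dobzinski and Sundararajan (2008) also study that case. Dobzinski and Nisan (2015) construct two-bidder multi-unit auctions that are nearly efficient and are not affine maximizers. Theorem~\ref{thm:main} covers any number of bidders. It assumes no independence, non-bossiness, continuity, scale invariance or approximation guarantee. It does assume equal treatment and non-wastefulness, so it does not contain those results.

Several of our tools have precedents. Lemma~\ref{lem:prices} is the taxation principle. Lemma~\ref{lem:equal} is the mimicking argument of the single-object literature. Dobzinski and Nisan (2015) also work with price lists and two-step valuations. Our inductions simplify one report at a time while preserving a disagreement with a benchmark. Hirata and Kasuya (2017) use that technique to prove uniqueness in matching with contracts, as do Greenberg, Pathak and S\"onmez (2023). Example~\ref{ex:ties}, like Tierney's example, grants a discount only when the other bidders make special reports.

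\section{Applications of the Characterization}\label{sec:apps}

\subsection{Anonymous Mechanisms with Arbitrary Transfers}

Some auctions charge entry fees or return revenue to the bidders. They are covered if equal treatment is strengthened. A mechanism is \textbf{anonymous in welfare} if $u_j(v')=u_i(v)$ whenever $v'$ is obtained from $v$ by exchanging the reports of $i$ and $j$.

\begin{corollary}\label{cor:anon}
On a rich domain, every strategy-proof and non-wasteful mechanism that is anonymous in welfare selects an efficient allocation at every generic profile.
\end{corollary}

\subsection{Limits of Computationally Simple Auctions}

For single-minded bidders, Lehmann, O'Callaghan and Shoham (2002) show that greedy allocation rules can be made strategy-proof. One such auction satisfies all five axioms and runs in polynomial time (Appendix~\ref{app:tight}). Nothing comparable exists once a bidder can name a second, larger package.

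\begin{corollary}\label{cor:hard}
Suppose that, for each $n$ and $m$, a mechanism on the domain of nested bids satisfies the five axioms. If their allocations can be computed in polynomial time on bids with integer values written in binary, then $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

The corollary makes no demand on the approximation ratio.

\section{Lessons for Auction Design and Conclusions}\label{sec:concl}

A designer who wants a deterministic, strategy-proof alternative to the Vickrey auction, with individually rational and nonnegative payments, has two options. She can treat identical bidders differently, or she can accept that items will sometimes be wasted. Bidding credits and fixed priority orders take the first route. Reserve prices and predetermined lots take the second. Theorem~\ref{thm:main} shows that there is no third route, apart from changes at profiles with ties.

Two questions remain open. Our proof uses bids with complementarities, so it does not cover submodular or subadditive domains. It also does not describe the non-wasteful strategy-proof mechanisms that fail equal treatment.

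\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Ashlagi, I. and S. Serizawa (2012). Characterizing Vickrey allocation rule by anonymity. \emph{Social Choice and Welfare} 38, 531--542.

Basu, R. and C. Mukherjee (2022). Strategyproof multidimensional mechanism design without unit demand. Working Paper 875, Indian Institute of Management Calcutta.

Chew, S. H. and S. Serizawa (2007). Characterizing the Vickrey combinatorial auction by induction. \emph{Economic Theory} 33, 393--406.

Clarke, E. H. (1971). Multipart pricing of public goods. \emph{Public Choice} 11, 17--33.

Dobzinski, S. and N. Nisan (2015). Multi-unit auctions: Beyond Roberts. \emph{Journal of Economic Theory} 156, 14--44.

Dobzinski, S. and M. Sundararajan (2008). On characterizations of truthful mechanisms for combinatorial auctions and scheduling. \emph{Proceedings of the 9th ACM Conference on Electronic Commerce}.

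Green, J. and J.-J. Laffont (1977). Characterization of satisfactory mechanisms for the revelation of preferences for public goods. \emph{Econometrica} 45, 427--438.

Greenberg, K., P. A. Pathak and T. S\"onmez (2023). Redesigning the US Army's branching process: A case study in minimalist market design. arXiv:2303.06564.

Groves, T. (1973). Incentives in teams. \emph{Econometrica} 41, 617--631.

Hirata, D. and Y. Kasuya (2017). On stable and strategy-proof rules in matching markets with contracts. \emph{Journal of Economic Theory} 168, 27--43.

Holmstr\"om, B. (1979). Groves' scheme on restricted domains. \emph{Econometrica} 47, 1137--1144.

Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 85--103.

Kazumura, T., D. Mishra and S. Serizawa (2026). Equity in auction design with unit-demand agents and non-quasilinear preferences. arXiv:2602.16211.

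Lavi, R., A. Mu'alem and N. Nisan (2003). Towards a characterization of truthful combinatorial auctions. \emph{Proceedings of the 44th IEEE Symposium on Foundations of Computer Science}.

Lehmann, D., L. I. O'Callaghan and Y. Shoham (2002). Truth revelation in approximately efficient combinatorial auctions. \emph{Journal of the ACM} 49, 577--602.

Roberts, K. (1979). The characterization of implementable choice rules. In J.-J. Laffont (ed.), \emph{Aggregation and Revelation of Preferences}, North-Holland.

Sakai, T. (2013). An equity characterization of second price auctions when preferences may not be quasilinear. \emph{Review of Economic Design} 17, 17--26.

Tierney, R. (2019). The problem of multiple commons: A market design approach. \emph{Games and Economic Behavior} 114, 1--27.

Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. \emph{Journal of Finance} 16, 8--37.

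\endgroup

\appendix

\section{Appendix: Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We first check that a Vickrey mechanism satisfies the axioms.

\textbf{\emph{Strategy-proofness}}: Whatever she reports, a bidder $i$ who receives $S$ has utility $v_i(S)+W_{v_{-i}}(M\setminus S)-W_{v_{-i}}(M)$. This is at most $W_v(M)-W_{v_{-i}}(M)$, and truthful reporting attains the bound.

\textbf{\emph{Individual rationality and no subsidy}}: We have $W_v(M)\ge W_{v_{-i}}(M)$ and $q\ge0$.

\textbf{\emph{Equal treatment of equals}}: If $v_i=v_j$, then $W_{v_{-i}}(M)=W_{v_{-j}}(M)$.

\textbf{\emph{Non-wastefulness}}: A wasteful allocation is not efficient.

\medskip
\textbf{\emph{Uniqueness}}: Fix a rich domain and a mechanism that satisfies the five axioms. The argument consists of six lemmas. We write $R+w$ for the family $R$ together with one more bidder, who reports $w$. Her identity will be clear from the context. We say that a bidder \emph{receives} a set if her package contains it.

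\subsubsection*{Price lists}

For a bidder $i$ and a family $E$ of reports by all other bidders, define
\[
p_i(S\mid E)=\inf\{t_i(v_i,E):v_i\in\V,\ f_i(v_i,E)\supseteq S\}\in[0,\infty].
\]

\begin{lemma}\label{lem:prices}
The price $p_i(S\mid E)$ is nondecreasing in $S$, and $p_i(\emptyset\mid E)=0$. At every profile $(v_i,E)$, bidder $i$'s package maximizes $v_i(S)-p_i(S\mid E)$ over $S\subseteq M$, and she pays the price of that package.
\end{lemma}

\begin{proof}
Monotonicity is immediate. The zero valuation is a nested bid, and it pays zero by individual rationality and no subsidy. Hence $p_i(\emptyset\mid E)=0$.

If the report $v_i'$ receives $S$, strategy-proofness gives $u_i(v_i,E)\ge v_i(S)-t_i(v_i',E)$. Therefore $u_i(v_i,E)\ge v_i(S)-p_i(S\mid E)$ for every $S$. Taking $S=f_i(v_i,E)$ shows that her payment is at most the price of her package. The reverse inequality holds by definition.
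\end{proof}

We use Lemma~\ref{lem:prices} without further reference. In particular, a bidder who receives $S$ values her package at $p_i(S\mid E)$ or more. A bidder whose package is empty has $p_i(S\mid E)\ge v_i(S)$ for all $S$.

\begin{lemma}\label{lem:equal}
If some bidder in $E$ reports a nested bid $w$, then $p_i(S\mid E)\ge w(S)$ for all $S$.
\end{lemma}

\begin{proof}
Let $j$ be that bidder, let $w=\bid{A,x;T,X}$, and let $i$ also report $w$. Since $A\ne\emptyset$, at least one of $i$ and $j$ does not receive $A$, and her utility is zero. By equal treatment, $i$ has utility zero. Hence $w(S)-p_i(S\mid E)\le0$ for all $S$.
\end{proof}

This is the only use of equal treatment.

\subsubsection*{Submarkets}

A \textbf{submarket} consists of a set $J\subseteq N$ of \emph{active} bidders, a set $T\subseteq M$ of items, a cap $H\in(0,\infty]$, and a fixed report $z_k\in\V$ for each $k\notin J$, such that:
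\begin{itemize}
\item[(S1)] $z_k(S)=z_k(S\setminus T)$ for all $k\notin J$ and $S\subseteq M$;
\item[(S2)] if the inactive bidders make their fixed reports and every active bidder's report satisfies $v_j(M)\le H$, then every active bidder's package is a subset of $T$.
\end{itemize}
The whole market is a submarket, with $J=N$, $T=M$ and $H=\infty$.

Inside a submarket we omit the fixed reports from the notation. A \emph{profile} lists the reports of the active bidders. An \emph{environment} for $i\in J$ lists the reports of the other active bidders. Sums over bidders run over active bidders. The \emph{size} of a family $E$ is $\|E\|=\sum_j v_j(M)$.

\medskip
\noindent\emph{Convention on constants.} A claim holds for \textbf{small} families if there is a constant $C\ge1$, depending only on $n$ and $m$, such that in every submarket it holds whenever $C\|E\|<H$. Small positive numbers are defined in the same way. Given a small $E$, we can fix a small number $V>\|E\|$. Each argument below uses only families whose size is at most a constant multiple of the small quantity it starts from, and it invokes finitely many earlier claims. Each induction has at most $\max\{n,m\}+1$ rounds, and the constant may be enlarged from one round to the next. A suitable constant therefore always exists, and we choose it so that all reports considered respect the cap. When $H=\infty$, every family is small.

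\medskip
At any profile that respects the cap, non-wastefulness has the following consequence.
\begin{itemize}
\item[(W)] If $S\subseteq T$ and an active bidder $i$ has $v_i(S)>v_i(f_i)$, then some other active bidder $j$ has $f_j\cap S\ne\emptyset$ and $v_j(f_j)>0$.
\end{itemize}
Indeed, $v_i(f_i\cup S)>v_i(f_i)$, so some $j\ne i$ loses value when $S$ is taken from her package. By (S1), she is active.

Let $\emptyset\ne A\subseteq T$. A bid $\bid{A,x;T,X}$ of bidder $i$ is \textbf{leading} at a profile if
\[
x>\sum_{j\ne i}\max\{v_j(S):S\subseteq T,\ A\not\subseteq S\}.
\]
For $r\ge1$, consider the following statement.
\begin{itemize}
\item[$\mathrm{P}(r)$] At every small profile with a leading bid $\bid{A,x;T,X}$ such that $|A|=r$, some active bidder receives $A$.
\end{itemize}
By Lemma~\ref{lem:equal}, if that bidder is not the one with the leading bid, she pays at least $x$. The statement $\mathrm{P}(1)$ follows from (W), since $x>0$. We prove $\mathrm{P}(r)$ in general after the next lemma, which moves an overcharge from one bidder to another.

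\begin{lemma}\label{lem:move}
Assume $\mathrm{P}(r)$. Let $A\subsetneq T$ with $|A|=r$, and put $U=T\setminus A$.
\begin{enumerate}
\item[(a)] If $y$ is small, $\|R\|<y$, and $R+\bid{A,y}$ is an environment for $j$, then $p_j(A\mid R+\bid{A,y})=y$.
\item[(b)] Let $E$ be an environment for $i$. Let $\|E\|<V$, $0<\varepsilon\le V$ and $\varepsilon\le d\le2V$, and let $x\ge3V$ be small. Suppose that
\[
p_i(T\mid E)>p_i(A\mid E)+d.
\]
Then there are a bidder $j$ of $E$ and a set $B\subseteq U$ with $v_j(B)>0$ such that
\begin{equation}\label{eq:move}
p_j(T\mid E')-p_j(A\mid E')\ \ge\ d-3\varepsilon-\max\{0,\ v_j(B)-p_j(B\mid E')\},
\end{equation}
where $E'=E_{-j}+\bid{A,x+\varepsilon}$ and the added bid is made by $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The price is at least $y$ by Lemma~\ref{lem:equal}. Let $j$ report $\bid{A,y'}$ with $y<y'<2y$. This bid is leading, and no other active bidder can pay $y'$. So $j$ receives $A$, and its price is at most $y'$. Now let $y'$ decrease to $y$.

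(b) We change reports three times. Every profile below has size at most $4x$.

\emph{First change.} Let $i$ report $w=\bid{A,x;T,x+d}$ against $E$. The bid is leading and no other active bidder can pay $x$, so $i$ receives $A$. She does not receive $T$, because at her prices $A$ gives strictly more utility than $T$. By (W), some other active bidder $j$ has a package $B$ with $v_j(B)>0$, and $B\subseteq U$. Put $R=E_{-j}$. Then $p_j(B\mid R+w)\le v_j(B)$.

\emph{Second change.} Let $j$ report
\[
w'=\bid{B,\ v_j(B)+\varepsilon;\ T,\ x+d-\varepsilon}.
\]
This is a nested bid, since $v_j(B)+\varepsilon<2V<x\le x+d-\varepsilon$. The package $B$ now gives her positive utility, so she receives $B$. She does not receive $T$, whose price is at least $x+d$ by Lemma~\ref{lem:equal}. The bid $w$ is still leading, because $\|R\|+v_j(B)+\varepsilon<2V<x$. No active bidder other than $i$ values her package at $x$ or more, so $i$ receives $A$. She does not receive $T$, since $j$ holds the nonempty set $B$. Hence $p_i(A\mid R+w')\le x$.

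\emph{Third change.} Let $i$ report $\bid{A,x+\varepsilon}$. By the last inequality, she receives $A$. Bidder $j$, who reports $w'$ and now faces $E'$, therefore does not receive $T$. Her utility is thus at most $\max\{0,\ v_j(B)+\varepsilon-p_j(B\mid E')\}$. It is also at least the utility she would get from $T$, so
\[
x+d-\varepsilon-p_j(T\mid E')\ \le\ \varepsilon+\max\{0,\ v_j(B)-p_j(B\mid E')\}.
\]
By (a), $p_j(A\mid E')=x+\varepsilon$. This gives \eqref{eq:move}.
\end{proof}

\begin{lemma}\label{lem:whole}
The statement $\mathrm{P}(r)$ holds for every $r\ge1$.
\end{lemma}

\begin{proof}
Fix $a\in T$ and let $\sigma(E)=\sum_jv_j(T\setminus\{a\})$, where the sum is over the bidders of $E$. We first show that every small environment $E$, for any active bidder $i$, satisfies
\begin{equation}\label{eq:coarse}
p_i(T\mid E)\le p_i(\{a\}\mid E)+\sigma(E).
\end{equation}
This is trivial if $T=\{a\}$. Otherwise we use induction on the number $k$ of bidders in $E$ with $v_j(T\setminus\{a\})>0$.

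Suppose \eqref{eq:coarse} fails. Fix a small $V>\|E\|$, and choose $\varepsilon\in(0,V/4]$ with $p_i(T\mid E)>p_i(\{a\}\mid E)+\sigma(E)+4\varepsilon$. Since $\mathrm{P}(1)$ holds, Lemma~\ref{lem:move}(b) applies with $A=\{a\}$, $d=\sigma(E)+4\varepsilon$ and $x=3V$. It yields a bidder $j$ with $v_j(T\setminus\{a\})\ge v_j(B)>0$. This is already a contradiction if $k=0$. If $k>0$, the environment $E'$ has size at most $5V$, and only $k-1$ of its bidders value $T\setminus\{a\}$. By \eqref{eq:move},
\[
p_j(T\mid E')-p_j(\{a\}\mid E')\ \ge\ \sigma(E)+\varepsilon-v_j(B)\ >\ \sigma(E').
\]
This contradicts the induction hypothesis and proves \eqref{eq:coarse}.

Now take a small profile $v$ at which bidder $i$'s bid $\bid{A,x;T,X}$ is leading. Suppose another active bidder $\ell$ holds an item $a\in A$ but does not receive $A$. We have $v_i(T\setminus\{a\})=0$. So Lemma~\ref{lem:equal} and \eqref{eq:coarse} give
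\[
x\ \le\ p_\ell(T\mid v_{-\ell})\ \le\ p_\ell(\{a\}\mid v_{-\ell})+\sum_{j\ne i,\ell}v_j(T\setminus\{a\})\ \le\ v_\ell(f_\ell)+\sum_{j\ne i,\ell}v_j(T\setminus\{a\}).
\]
Both $f_\ell$ and $T\setminus\{a\}$ are subsets of $T$ that do not contain $A$, so the bid is not leading, a contradiction. Hence either another active bidder receives $A$, or no other active bidder holds any item of $A$. In the second case, $i$ receives $A$ by (W).
\end{proof}

Lemma~\ref{lem:move} is now available for every nonempty $A\subsetneq T$. We can also pass to a smaller submarket.

\begin{lemma}\label{lem:sub}
Let $\emptyset\ne A\subsetneq T$, $i\in J$ and $H'>0$, and let $y>nH'$ be small. Making $i$ inactive, with the fixed report $\bid{A,y}$, produces a submarket with items $T\setminus A$ and cap $H'$.
\end{lemma}

\begin{proof}
None of the fixed reports depends on the items in $T\setminus A$, so (S1) holds. Suppose the remaining active bidders respect the cap $H'$. In the original submarket, the profile has size at most $2y$, the bid $\bid{A,y}$ is leading, and no other active bidder can pay $y$. By Lemma~\ref{lem:whole}, $i$ receives $A$. The packages of the other active bidders are therefore subsets of $T\setminus A$, which is (S2).
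\end{proof}

\subsubsection*{Identifying the prices}

Regularity on $T$ passes to subfamilies and to subsets of $T$. It also survives the addition of a high bid.
\begin{itemize}
\item[(R)] Suppose $R$ is regular on $T$, and every $S\subseteq T$ has either $w(S)=0$ or $w(S)>W_R(T)$. Then $R+w$ is regular on $T$.
\end{itemize}
To check this, let $Q$ be a subfamily of $R$ and let $S\subseteq T$. If $w(S)=0$, adding $w$ to $Q$ or to any subfamily of $Q$ leaves the welfare on $S$ unchanged. Otherwise $W_{Q+w}(S)>W_Q(S)$, so removing the added bidder lowers the welfare.

\begin{lemma}\label{lem:main}
In every submarket, if $E$ is a small environment for $i$ that is regular on $T$, then
\[
p_i(A\mid E)=W_E(T)-W_E(T\setminus A)\qquad\text{for all }A\subseteq T.
\]
\end{lemma}

\begin{proof}
We use induction on $|T|$. The case $T=\emptyset$ is trivial. Let $T\ne\emptyset$, let $K\ge1$ be a constant for which the lemma holds in all submarkets with fewer items, and put $L=nK+4$.

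We first record what the induction hypothesis provides. Let $\emptyset\ne A\subsetneq T$ and $U=T\setminus A$. Let $V$ be small, let $R$ be regular on $T$ with $\|R\|<V$, and let $(L-1)V\le y\le(L+1)V$. If $E'=R+\bid{A,y}$ is an environment for $j$, then
\begin{equation}\label{eq:known}
p_j(A\mid E')=y\qquad\text{and}\qquad p_j(B\mid E')=W_R(U)-W_R(U\setminus B)\quad\text{for all }B\subseteq U.
\end{equation}
The first equality is Lemma~\ref{lem:move}(a). For the second, apply Lemma~\ref{lem:sub} with $H'=KV$, and note that $K\|R\|<H'$. In addition, $E'$ is regular on $T$ by (R), its size is at most $(L+2)V$, and $W_{E'}(U)=W_R(U)$.

Each of the four steps below is proved for all active bidders $i$ and all small environments $E$ that are regular on $T$. In each step we fix a small $V>\|E\|$. In Steps 1 and 3, we write $U=T\setminus A$ and let $k(E)$ be the number of bidders in $E$ with $v_j(U)>0$.

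\medskip
\noindent\textbf{Step 1.} \emph{If $\emptyset\ne A\subseteq T$, then $p_i(T\mid E)\le p_i(A\mid E)+W_E(U)$.}

The case $A=T$ is trivial. Otherwise we use induction on $k(E)$. If the inequality fails, choose $\varepsilon\in(0,V/4]$ with $p_i(T\mid E)>p_i(A\mid E)+W_E(U)+4\varepsilon$. Apply Lemma~\ref{lem:move}(b) with $d=W_E(U)+4\varepsilon$ and $x=LV$. We obtain $j$, $B$ and $E'$ with $v_j(B)>0$. So $k(E)\ge1$ and $k(E')=k(E)-1$.

Put $R=E_{-j}$. By \eqref{eq:known},
\[
v_j(B)-p_j(B\mid E')=v_j(B)+W_R(U\setminus B)-W_R(U)\ \le\ W_E(U)-W_R(U).
\]
The right-hand side is nonnegative. Hence \eqref{eq:move} gives
\[
p_j(T\mid E')-p_j(A\mid E')\ \ge\ W_R(U)+\varepsilon\ >\ W_{E'}(U),
\]
contrary to the induction hypothesis.

\medskip
\noindent\textbf{Step 2.} \emph{$p_i(T\mid E)\le W_E(T)$.}

Let $i$ report $\bid{T,X}$, where $W_E(T)<X\le V$. Suppose she does not receive $T$. By (W), another active bidder $j$ has a package $B\subseteq T$ with $v_j(B)>0$. Put $R=E_{-j}$ and $E'=R+\bid{T,X}$. By (R), $E'$ is regular on $T$. Since $B\ne\emptyset$, we have $W_{E'}(T\setminus B)=W_R(T\setminus B)$. Lemma~\ref{lem:equal} and Step 1 now give
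\[
X\le p_j(T\mid E')\le p_j(B\mid E')+W_R(T\setminus B)\le v_j(B)+W_R(T\setminus B)\le W_E(T),
\]
a contradiction. So $i$ receives $T$, and $p_i(T\mid E)\le X$. Let $X$ decrease to $W_E(T)$.

\medskip
\noindent\textbf{Step 3.} \emph{If $\emptyset\ne A\subseteq T$, then $p_i(T\mid E)\ge p_i(A\mid E)+W_E(U)$.}

Both prices are finite by Step 2. We use induction on $k(E)$. If $W_E(U)=0$, the claim holds because prices are monotone. This covers $k(E)=0$ and $A=T$.

Otherwise, regularity gives a bidder $j$ such that $R=E_{-j}$ has $W_R(U)<W_E(U)$. Choose $B\subseteq U$ with
\begin{equation}\label{eq:split}
v_j(B)+W_R(U\setminus B)=W_E(U).
\end{equation}
Then $v_j(B)>0$. Suppose the claim fails, and choose $\varepsilon>0$ such that
\[
W_E(U)-4\varepsilon>\max\{p_i(T\mid E)-p_i(A\mid E),\ W_R(U)\}.
\]
Note that $\varepsilon<V/4$. Put $x=LV$ and $X=x+W_E(U)-4\varepsilon$. Again we change reports three times.

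\emph{First change.} Let $i$ report $w=\bid{A,x;T,X}$ against $E$. By the choice of $\varepsilon$ and by Step 2,
\[
X-p_i(T\mid E)>x-p_i(A\mid E)>0.
\]
So she receives $T$. Bidder $j$'s package is then empty, and $p_j(B\mid R+w)\ge v_j(B)$.

\emph{Second change.} The family $R+w$ is regular on $T$ by (R), and
\[
W_{R+w}(T)=\max\{X,\ x+W_R(U),\ W_R(T)\}=X.
\]
By Step 2, $p_j(T\mid R+w)\le X$. Let $j$ report $w'=\bid{B,v_j(B);T,X+\varepsilon}$. The package $T$ gives her positive utility, and no proper subset of $T$ does. So she receives $T$. Bidder $i$'s package is then empty, and $p_i(A\mid R+w')\ge x$.

\emph{Third change.} Let $i$ report $\bid{A,x-\varepsilon}$. By the last inequality, she does not receive $A$. Her bid is leading, because $x-\varepsilon>V>\|R\|+v_j(B)$. By Lemmas~\ref{lem:whole} and~\ref{lem:equal}, another active bidder receives $A$ and pays at least $x-\varepsilon$. Only $j$ can pay this much, and only if her package is $T$.

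Thus, facing $E'=R+\bid{A,x-\varepsilon}$, bidder $j$ weakly prefers $T$ to $B$. By \eqref{eq:known} and \eqref{eq:split},
\[
X+\varepsilon-p_j(T\mid E')\ \ge\ v_j(B)-p_j(B\mid E')\ =\ W_E(U)-W_R(U).
\]
Substituting for $X$ and using $p_j(A\mid E')=x-\varepsilon$, we get
\[
p_j(T\mid E')\ \le\ x+W_R(U)-3\varepsilon\ =\ p_j(A\mid E')+W_{E'}(U)-2\varepsilon.
\]
Since $k(E')=k(E)-1$, this contradicts the induction hypothesis.

\medskip
\noindent\textbf{Step 4.} \emph{$p_i(T\mid E)\ge W_E(T)$.}

Suppose not. Then $W_E(T)>0$, and regularity gives a bidder $j$ such that $R=E_{-j}$ has $W_R(T)<W_E(T)$. Choose $B\subseteq T$ with $v_j(B)+W_R(T\setminus B)=W_E(T)$. This set is nonempty. Choose $X$ with
\[
\max\{p_i(T\mid E),\ W_R(T)\}<X<W_E(T),
\]
and let $i$ report $\bid{T,X}$. She receives $T$, so $j$'s package is empty. The family $E'=R+\bid{T,X}$ is regular on $T$ by (R), and $W_{E'}(T)=X$. Steps 3 and 2 give
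\[
v_j(B)\le p_j(B\mid E')\le p_j(T\mid E')-W_R(T\setminus B)\le X-W_R(T\setminus B).
\]
Hence $W_E(T)\le X$, a contradiction.

\medskip
Steps 2 and 4 show that $p_i(T\mid E)=W_E(T)$. Steps 1 and 3 then give the stated price for every nonempty $A$. For $A=\emptyset$, both sides are zero.
\end{proof}

\subsubsection*{Completing the proof}

Apply Lemma~\ref{lem:main} to the whole market, where $H=\infty$. It gives $p_i(\cdot\mid v_{-i})=q(\cdot\mid v_{-i})$ whenever $v_{-i}$ is regular on $M$. Together with Lemma~\ref{lem:prices}, this is the last assertion of the theorem.

Let $v$ be generic. Every $v_{-i}$ is then regular on $M$, so $f_i(v)$ maximizes $v_i(S)+W_{v_{-i}}(M\setminus S)$. It is therefore bidder $i$'s package in some efficient allocation. By genericity, all efficient allocations give bidder $i$ the same value. Summing these values over $i$ shows that $f(v)$ is efficient. The payments are the Vickrey prices, so the outcome is a Vickrey outcome. \qed

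\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:everywhere}]
By Theorem~\ref{thm:main}, the formula holds whenever $v_{-i}$ is regular on $M$. A family with one member is always regular, which settles the case $n=2$. In the other case, every profile is a limit of generic profiles $(\lambda_iv_i)_{i\in N}$ in $\V^N$, and both sides of the formula are continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anon}]
Let $0$ denote the zero valuation, and replace the payments by
\[
t_i'(v)=t_i(v)-t_i(0,v_{-i}).
\]
This preserves strategy-proofness and non-wastefulness. A bidder with valuation $0$ does not gain by reporting $v_i$, so $t_i'(v)\ge0$. A bidder with valuation $v_i$ does not gain by reporting $0$, so $v_i(f_i(v))-t_i'(v)\ge0$.

The new utility of bidder $i$ is $u_i(v)-u_i(0,v_{-i})$. If $v_i=v_j$, anonymity gives $u_i(v)=u_j(v)$ and $u_i(0,v_{-i})=u_j(0,v_{-j})$. The new mechanism therefore satisfies all five axioms, and Theorem~\ref{thm:main} applies.
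\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Given nonempty sets $A_1,\dots,A_n$, it is NP-hard to find the largest number of them that are pairwise disjoint (Karp, 1972). Let bidder $i$ report $\bid{A_i,\,2^n+2^{i-1}}$. Distinct sets of satisfied bidders have distinct total values, so the profile is generic. By Theorem~\ref{thm:main}, the mechanism's allocation is efficient. Since $\sum_{i=1}^n2^{i-1}<2^n$, an efficient allocation satisfies as many bidders as possible.
\end{proof}

\section{Appendix: Independence of the Hypotheses in Theorem~\ref{thm:main}}\label{app:tight}

\subsection{Mechanisms that fail one axiom}

Let $m\ge2$. Each mechanism below satisfies the four axioms not named, and at some generic profile it does not select a Vickrey outcome.

\emph{Strategy-proofness.} Choose an efficient allocation and charge each bidder her reported value for her package.

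\emph{Individual rationality.} Add $1$ to every Vickrey payment.

\emph{No subsidy.} Subtract $1$ from every Vickrey payment.

\emph{Equal treatment of equals.} Choose a Vickrey outcome for $(2v_1,v_2,\dots,v_n)$ and halve bidder 1's payment.

\emph{Non-wastefulness.} Sell $M$ as a single lot by a second-price auction. This mechanism always sells every item.

\subsection{A mechanism on a domain that is not rich}

Let $\V$ consist of the single-minded bids. Process the bids of positive value in decreasing order of value, breaking ties by name. Give each bidder exactly the set she asks for if all of it is still available. A winner pays the infimum of the values with which she would still win that set, and a loser pays nothing. This mechanism is strategy-proof and individually rational by Lehmann, O'Callaghan and Shoham (2002), and its payments are nonnegative.

It is non-wasteful, because the set of a losing bidder with positive value meets the set of some winner. Of two identical bids, at most one wins. If the winner lowered her value, her twin would be processed first, and either the twin or a bid that blocks the twin would block her. She therefore pays her full value, so equals are treated equally.

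At the generic profile $\big(\bid{\{a,b\},4},\bid{\{a\},3},\bid{\{b\},2}\big)$, the mechanism obtains total value $4$, whereas $5$ is feasible.

\subsection{A mechanism that is inefficient at a profile with ties}

\begin{example}\label{ex:ties}
Let $M=\{a,b\}$ and $n\ge4$, and let $\V$ contain all valuations. Let $s$ be the valuation that equals $1$ on every nonempty set. The \emph{score} of an allocation is its total value, plus $1/2$ if one bidder holds both items. Let $\Phi(E)$ be the highest score that the bidders of $E$ can attain.

If at most two bidders report $s$, select a Vickrey outcome. If at least three report $s$, select an allocation with the highest score, and set payments so that $u_i(v)=\Phi(v)-\Phi(v_{-i})$.

At a profile of the second kind, three facts hold.
\begin{enumerate}
\item If nobody holds both items, the allocation is efficient. Its value equals its score, which is at least the value of any other allocation.
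\item If bidder $j$ holds both items, then $v_j(M)+\frac12\ge\max\{v_j(\{a\}),v_j(\{b\})\}+1$, since either item could be given to another bidder who reports $s$. So $v_j\ne s$, and $j$ loses value if any item is taken from her.
\item A bidder $i$ who reports $s$ has $\Phi(v_{-i})=\Phi(v)$ and $W_{v_{-i}}(M)=W_v(M)$. The reason is that at most two bidders have nonempty packages, so an unserved bidder who reports $s$ can always take her place.
\end{enumerate}

Facts 1 and 2 give non-wastefulness. Individual rationality and equal treatment follow from the formula for $u_i$. A bidder who holds both items pays $\Phi(v_{-i})-\frac12>0$. Any other bidder pays $\Phi(v_{-i})$ minus the score of the others' packages, which is nonnegative.

For strategy-proofness, fix $i$ and count the other bidders who report $s$.
\begin{itemize}
\item If there is at most one, she faces a Vickrey mechanism.
\item If there are at least three, her utility is the score of the chosen allocation, evaluated at her true valuation, minus a term she cannot affect. Truthful reporting maximizes it.
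\item If there are exactly two, any report other than $s$ leads to a Vickrey outcome. By facts 1--3, the report $s$ gives her either nothing at price zero, or her package in an efficient allocation at its Vickrey price. In both cases the valuation $s$ obtains utility zero, which is the most it can obtain at Vickrey prices. So every report receives one of its best packages at Vickrey prices.
\end{itemize}

All five axioms therefore hold. Now let three bidders report $s$, let one report $\bid{M,7/4}$, and let any others report zero. The mechanism gives both items to the fourth bidder. The total value is $7/4$, whereas $2$ is feasible.
\end{example}

\end{document}
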